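\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{m-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp position of the front in a nonlocal reaction-diffusion equation with space and trait structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the space-trait model of Berestycki, Jin and Silvestre reduces to the Fisher-KPP equation up to exponentially small errors, and we classify its bounded ancient solutions. For localized data we locate the front in every space dimension and prove convergence to the traveling wave at the optimal rate $1/t$. In dimension two and higher, the expansion is new for the classical Fisher-KPP equation as well.
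\end{abstract}

\section{Introduction}

We consider nonnegative solutions of
\begin{equation}\label{eq:main}
u_t-\Delta u+\alpha g(y)u=\Big(1-\int_{\R^N}K(z)u(t,x,z)\dd z\Big)u,\qquad t>0,\ x\in\R^m,\ y\in\R^N,
\end{equation}
where $m,N\ge1$, $\alpha>0$, and $\Delta$ acts on both $x$ and $y$. The unknown is the density of individuals with position $x$ and trait $y$. The two diffusions model dispersal and mutation, $\alpha g$ is the mortality caused by selection, and the integral measures the competition at $x$. Because of this integral, \eqref{eq:main} has no comparison principle.

Throughout, $g\ge0$ is locally H\"older continuous with $g(y)\to\infty$ as $|y|\to\infty$. The kernel $K$ is measurable, is not almost everywhere zero, and satisfies $0\le K(z)\le Ce^{\kappa|z|}$ for some $\kappa>0$. The operator $\LL=-\Delta_y+\alpha g$ has eigenvalues $0<\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$ and an orthonormal basis of eigenfunctions $\psi_i$, with $\psi_0>0$. We set
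\[
r=1-\lambda_0,\qquad \bar K=\int_{\R^N}K\psi_0,\qquad\text{and, if $r>0$,}\qquad V=\frac r{\bar K}\,\psi_0,\qquad c^*=2\sqrt r.
\]
In the notation of \cite{BJS}, $r>0$ means $\alpha<\bar\alpha$. A product $W(t,x)\psi_0(y)$ solves \eqref{eq:main} exactly when $W$ solves the Fisher-KPP equation
\begin{equation}\label{eq:KPP}
W_t-\Delta W=(r-\bar KW)W .
\end{equation}

For $r>0$, H. Berestycki, T. Jin and L. Silvestre \cite{BJS} proved that the bounded steady states and traveling fronts of \eqref{eq:main} are such products. Assuming also that $K$ is bounded below on a sufficiently large ball, they proved that solutions with smooth compactly supported data tend to $V$ on $\{|x|\le ct\}$ for $c<c^*$, and to $0$ on $\{|x|\ge ct\}$ for $c>c^*$. This locates the front within $o(t)$. We shall locate it within $O(1/t)$, with no lower bound on $K$.

Our first result extends their classification to all ancient solutions.

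\begin{thm}\label{t:ancient}
Every bounded nonnegative solution of \eqref{eq:main} on $(-\infty,0)\times\R^m\times\R^N$ has the form $W(t,x)\psi_0(y)$, where $W$ solves \eqref{eq:KPP} and $0\le W\le\max(r,0)/\bar K$.
\end{thm}

The second result concerns the Cauchy problem. A measurable datum $u_0\ge0$ is called \emph{admissible} if
\[
\tn{u_0}:=\operatorname*{ess\,sup}_{x\in\R^m}\int_{\R^N}e^{\kappa|y|}|u_0(x,y)|\dd y<\infty .
\]
This condition makes the competition term bounded, and requires no decay in $x$. We write
\[
v(t,x)=\int_{\R^N}u(t,x,y)\psi_0(y)\dd y,
\]
and let $W^T$ be the solution of \eqref{eq:KPP} for $t>T$ with $W^T(T,\cdot)=v(T,\cdot)$.

\begin{thm}\label{t:reduction}
Let $u_0$ be admissible and $0<\sigma<\lambda_1-\lambda_0$. There is a constant $C$, depending only on the equation, on $\sigma$ and on an upper bound for $\tn{u_0}$, such that $v\le C$ and
\begin{align}
|u(t,x,y)-v(t,x)\psi_0(y)|&\le Ce^{-\sigma t}&&\text{for }t\ge1,\label{eq:sep}\\
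\exp(-Ce^{-\sigma T})\,W^T\le v&\le\exp(Ce^{-\sigma T})\,W^T&&\text{for }t\ge T\ge0.\label{eq:shadow}
\end{align}
If $r>0$, then \eqref{eq:sep} fails in general for $\sigma>\lambda_1-\lambda_0$.
\end{thm}

The theorem holds for every $\alpha$. In the critical case $r=0$, which is not treated in \cite{BJS}, we have $W^0\le1/(\bar Kt)$, so the population dies out with $u\le C/t$ for $t\ge1$.

To state the main result, let $U$ be the decreasing solution of
\[
U''+2U'+U(1-U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0,
\]
translated so that $U(z)\sim ze^{-z}$ as $z\to+\infty$. Given a function $s$ on $\Sp$, put
\begin{equation}\label{eq:X}
X(t,e)=2t-\frac{m+2}2\log t+s(e)-\frac{(m+2)\sqrt\pi}{\sqrt t}+\mu\,\frac{\log t}t,
\end{equation}
where
\[
\mu=\frac{m+2}8\big(4m+11-6(m+2)\log2\big).
\]

\begin{thm}\label{t:front}
Assume $r>0$. Let $u_0\not\equiv0$ be admissible, with $v(0,x)\le Ce^{-\lambda|x|}$ for some $\lambda>c^*/2$. Then there is $s\in C^\infty(\Sp)$ such that, as $t\to\infty$,
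\[
\sup_{x\ne0,\ y\in\R^N}\Big|u(t,x,y)-V(y)\,U\Big(\sqrt r\,|x|-X\big(rt,\tfrac x{|x|}\big)\Big)\Big|=O\Big(\frac1t\Big).
\]
The rate is optimal for every such solution: no function in place of $X$ gives an error $o(1/t)$, even along a single ray.
\end{thm}

All nontrivial bounded compactly supported data are covered. The value $\lambda=c^*/2$ cannot be allowed, since the logarithmic term then changes already for \eqref{eq:KPP} with $m=1$ \cite{Br}. Taking $u_0=w_0(x)V(y)$, we see that Theorem \ref{t:front} contains the same statement for the classical equation.

\medskip

The position of Fisher-KPP fronts has a long history, starting with \cite{KPP}. For $m=1$, M. Bramson \cite{Br} found the logarithmic and constant terms; PDE proofs are given in \cite{HNRR,NRR1}. The term $-3\sqrt{\pi/t}$ was predicted by U. Ebert and W. van Saarloos \cite{EvS} and proved by J. Nolen, J.-M. Roquejoffre and L. Ryzhik \cite{NRR2}. The coefficient $\frac98(5-6\log2)$ of $(\log t)/t$ was predicted by J. Berestycki, \'E. Brunet and B. Derrida \cite{BBD} and proved by C. Graham \cite{Gr}. These values agree with \eqref{eq:X}. Graham also identifies the term of order $1/t$, which depends on the datum; we do not pursue it here.

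For $m\ge2$, J. G\"artner \cite{Ga} located the front within $O(1)$; see also \cite{Du}. J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon \cite{RRR} proved convergence to the wave with an error $o(1)$ and a Lipschitz shift $s$, and raised the question of sharper asymptotics. Their theorem underlies the recent study of level sets in \cite{LZ}. To our knowledge, the last two terms of \eqref{eq:X}, the rate $1/t$ and the smoothness of $s$ are new for $m\ge2$, even for \eqref{eq:KPP}.

Among works on structured populations, the closest one after \cite{BJS} is that of Q. Li, X. Chen, K.-Y. Lam and Y. Wu \cite{LCLW}. For bounded traits and $m=1$, they use eigenfunction expansions and sub- and supersolutions to prove boundedness of solutions and stability of fronts, and to determine the long time behavior from the decay of the datum. L. Girardin \cite{Gi} studies related systems with finitely many traits. E. Bouin, C. Henderson and L. Ryzhik \cite{BHR} obtain the logarithmic delay within $O(1)$ for the cane toads equation with bounded traits. We know of no earlier expansion beyond the logarithmic term for a model of this kind.

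The projection onto $\psi_0$ comes from \cite{BJS}. What we add at that stage is the observation that the evolutions in $x$ and in $y$ commute. For the front, we follow the strategy of \cite{NRR1,NRR2,Gr,RRR}: we match a Dirichlet heat problem ahead of the front with the wave, using the cubic corrector that appears in \cite{Gr}. The new ingredients are bounds on angular derivatives of all orders, and an iteration between the two regions that improves the error in finitely many steps. The coefficients are read from one explicit solution of the heat equation, whose form is suggested by the formal Laplace transform method of \cite{BBD}.

Section \ref{s:red} contains the proofs of Theorems \ref{t:ancient} and \ref{t:reduction} and discusses two variants of the model. Section \ref{s:front} is devoted to Theorem \ref{t:front}. An estimate for the heat equation on a half line is proved in the appendix.

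\section{Reduction to the Fisher-KPP equation}\label{s:red}

\subsection{Two spectral lemmas}

Let $L^1_\kappa$ be the space with norm $\|f\|_\kappa=\int_{\R^N}e^{\kappa|y|}|f|\dd y$. We put $\|f\|_*=\|f\|_\kappa+\|f\|_\infty$ and write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^N)$. Since $g\ge0$, the semigroup $e^{-t\LL}$ is positive and dominated by the heat semigroup. The latter has norm at most $Ce^{c_0t}$ on $L^1_\kappa$, for some $c_0>0$.

\begin{lemma}\label{l:eig}
For all $i\ge0$, $\gamma>0$ and $\theta\in(0,1)$, there is $C$ such that $|\psi_i|\le Ce^{-\gamma|y|}$ and $|\psi_i|\le C\psi_0^\theta$.
\end{lemma}

\begin{proof}
Since $|\psi_i|\le e^{\lambda_i}e^{\Delta}|\psi_i|$ and $\psi_i\in L^2$, the function $\psi_i$ vanishes at infinity. For $y\neq0$ we have
\[
\LL e^{-\gamma|y|}\ge(\alpha g-\gamma^2)e^{-\gamma|y|},\qquad \LL\psi_0^\theta\ge(1-\theta)\alpha g\,\psi_0^\theta .
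\]
Outside a large ball, both functions are therefore positive supersolutions of $\LL-\lambda_i$, and $\alpha g>\lambda_i$. The maximum principle gives the result.
\end{proof}

\begin{lemma}\label{l:semigroup}
Let $\theta\in(0,1)$ and $A>0$. There is $C$ such that, for $t\ge1$ and $0\le f\in L^1_\kappa$,
\[
\big\|e^{-t(\LL-\lambda_0)}f-(f,\psi_0)\psi_0\big\|_*\le Ce^{-(\lambda_1-\lambda_0)t}\int_{\R^N}f\psi_0^\theta+Ce^{-At}\|f\|_\kappa .
\]
\end{lemma}

\begin{proof}
Put $A'=A+\lambda_0$, choose $J$ with $\lambda_{J+1}\ge A'$, and let
\[
Z(t)=e^{-t\LL}f-\sum_{i=0}^Je^{-\lambda_it}(f,\psi_i)\psi_i .
\]
By Lemma \ref{l:eig}, the modes $1\le i\le J$ are controlled by the first term in the statement. It remains to prove $\|Z(t)\|_*\le Ce^{-A't}\|f\|_\kappa$.

The operator $e^{-\LL/2}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Hence $\|Z(t)\|_2+\|Z(t)\|_\infty\le Ce^{-A't}\|f\|_\kappa$ for $t\ge1$. Next, let $A''=A'+c_0+1$ and take a ball $B$ outside which $\alpha g\ge A''$. The semigroup $T(t)$ generated by $-\LL-A''\mathbf 1_B$ is dominated by $e^{-A''t}e^{t\Delta}$, so its norm on $L^1_\kappa$ is at most $Ce^{-(A'+1)t}$. We conclude from
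\[
Z(t)=T(t-1)Z(1)+A''\int_1^tT(t-\tau)\big(\mathbf 1_BZ(\tau)\big)\dd\tau,
\]
because $\|Z(1)\|_\kappa\le C\|f\|_\kappa$ and $\|\mathbf 1_BZ\|_\kappa\le C\|Z\|_2$.
\end{proof}

\subsection{The Cauchy problem}

We write
\[
b(t,x)=\int_{\R^N}K(z)u(t,x,z)\dd z,\qquad \eps=\bar Kv-b .
\]
Since $|b|\le C\tn u$, a contraction argument gives a unique local mild solution for each admissible datum. It is nonnegative, so $b\ge0$ and $u\le e^te^{t(\Delta_x-\LL)}u_0$. Thus the solution is global. The function $b$ is bounded on bounded time intervals and continuous for $t>0$.

\begin{proof}[Proof of Theorem \ref{t:reduction}]
Let $S(t)$ be the solution operator, from time $0$, of the scalar equation $\varphi_t-\Delta_x\varphi=-b\varphi$ on $\R^m$. Its kernel is nonnegative and has mass at most one. As $b$ does not depend on $y$, this operator commutes with $e^{-\tau\LL}$. Uniqueness for the linear equation with coefficient $b$ gives $u(t)=e^te^{-t\LL}S(t)u_0$, that is,
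\begin{equation}\label{eq:factor}
u(t,x,\cdot)=e^{-t(\LL-\lambda_0)}f_{t,x},\qquad f_{t,x}(y)=e^{rt}\big[S(t)u_0(\cdot,y)\big](x)\ge0 .
\end{equation}
It follows that $v(t,x)=(f_{t,x},\psi_0)$, that $\|f_{t,x}\|_\kappa\le e^t\tn{u_0}$, and that
\begin{equation}\label{eq:v}
v_t-\Delta v=(r-b)v=(r-\bar Kv+\eps)v .
\end{equation}
By H\"older's inequality, $\int f_{t,x}\psi_0^\theta\le v^\theta(e^t\tn{u_0})^{1-\theta}$. Lemma \ref{l:semigroup}, with $1-\theta\le\lambda_1-\lambda_0-\sigma$ and $A=1+\sigma$, now yields
\begin{equation}\label{eq:rel}
|\eps(t,x)|\le C\|u(t,x,\cdot)-v(t,x)\psi_0\|_*\le Ce^{-\sigma t}(1+v(t,x)),\qquad t\ge1 .
\end{equation}
So there is $T_0$, with the same dependence as $C$, such that $v_t-\Delta v\le(C-\bar Kv/2)v$ for $t\ge T_0$. Since $v\le Ce^t$, the maximum principle shows that $v\le C$ for all time. Then \eqref{eq:rel} gives \eqref{eq:sep}, and also
\begin{equation}\label{eq:eps}
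\tn{u(t)}\le C,\qquad |\eps(t,x)|\le Ce^{-\sigma t}\qquad\text{for all }t>0 .
\end{equation}

Let $I(t)=\int_T^t\|\eps(\tau)\|_\infty\dd\tau\le Ce^{-\sigma T}$. Regard $\eps$ as a given coefficient in \eqref{eq:v}. Then $e^{I}W^T$ is a supersolution and $e^{-I}W^T$ is a subsolution, which proves \eqref{eq:shadow}.

Finally, let $r>0$ and $u_0=\psi_0\mathbf 1_{\{\psi_1>0\}}$. By \eqref{eq:factor}, $(u,\psi_1)=ce^{-(\lambda_1-\lambda_0)t}v$ with $c>0$, and $v$ is bounded below by \eqref{eq:shadow}. Since $\psi_1\in L^1$, we get $\|u-v\psi_0\|_\infty\ge c'e^{-(\lambda_1-\lambda_0)t}$.
\end{proof}

We shall also need the decay of the derivatives of $\eps$.

\begin{lemma}\label{l:reg}
For all $j\ge0$ and $t_0>0$, there is $C$ such that $|\nabla_x^j\eps|\le Ce^{-\sigma t/2}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $\mathcal C^j$ be the space of maps from $\R^m$ to $L^1_\kappa$ with bounded derivatives up to order $j$. For $0<\tau\le1$, the operator $e^{\tau(\Delta_x-\LL)}$ maps $\mathcal C^j$ to $\mathcal C^{j+1}$ with norm at most $C\tau^{-1/2}$. The map $u\mapsto(1-b)u$ is bounded on bounded subsets of $\mathcal C^j$. By \eqref{eq:eps}, Duhamel's formula and induction, $u(t)$ is bounded in every $\mathcal C^j$ for $t\ge t_0$. Hence all $x$-derivatives of $\eps$ are bounded, and we use $\|\eps\|_{C^j}^2\le C\|\eps\|_\infty\|\eps\|_{C^{2j}}$.
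\end{proof}

\subsection{Ancient solutions}

\begin{proof}[Proof of Theorem \ref{t:ancient}]
Choose $R$ such that $\alpha g\ge(\kappa+1)^2+2$ for $|y|\ge R$. We have $u_t-\Delta u+(\alpha g-1)u\le0$. The maximum principle in $\{t>t_0,\ |y|>R\}$ gives
\[
u\le\big(e^{-(\kappa+1)(|y|-R)}+e^{-(t-t_0)}\big)\sup u .
\]
Letting $t_0\to-\infty$, we see that $\tn{u(t)}$ is bounded independently of $t$. Theorem \ref{t:reduction}, applied from the initial time $t_0$, then gives $|u-v\psi_0|\le Ce^{-\sigma(t-t_0)}$ with $C$ independent of $t_0$. Hence $u=v\psi_0$, and $v$ is a bounded solution of \eqref{eq:KPP}. Comparison with solutions of $W'=(r-\bar KW)W$ started at $t_0\to-\infty$ gives the upper bound.
\end{proof}

\subsection{Variants of the model}

Suppose that the traits range over a bounded smooth domain with Neumann conditions, as in \cite{LCLW}, and that $g$ and $K$ are bounded. Then $\psi_0$ is bounded below, and Lemma \ref{l:semigroup} follows at once from the eigenfunction expansion. All three theorems hold with the same proofs.

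On the other hand, they do not extend to the kernels $K(y,z)$ of \cite{ACR}, which are only assumed to lie between two positive constants. As for systems \cite{GG}, even the steady state need not be unique. Take $N=1$, $g=y^2$ and $\alpha<1$, so that $r>0$ and $\psi_0$ is Gaussian. Put $V_1=\psi_0$ and $V_2=\psi_0\exp(\vartheta\operatorname{arcsinh}y)$. For small $\vartheta>0$, the functions $b_j=1-\LL V_j/V_j$ take values in $[r/2,2r]$. The ratio $V_2/V_1$ has range $(0,\infty)$. So there are bounded, compactly supported $\phi_1,\phi_2\ge0$ for which the matrix $(\int\phi_iV_j)$ is as close to the identity as we wish. For small $\eta>0$, the system
\[
\eta\int V_j+\sum_{i=1}^2\beta_i(y)\int\phi_iV_j=b_j(y),\qquad j=1,2,
\]
then has bounded positive solutions $\beta_1,\beta_2$. Both $V_1$ and $V_2$ are steady states for the kernel $K(y,z)=\eta+\beta_1(y)\phi_1(z)+\beta_2(y)\phi_2(z)$.

\section{Asymptotic position of the front}\label{s:front}

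Let $u$ be as in Theorem \ref{t:front}. We take $rt$ and $\sqrt r\,x$ as new variables, put $w=\bar Kv/r$, and divide $b$ and $\eps$ by $r$. By Section \ref{s:red}, $u-Vw$ is exponentially small, and $w$ is a bounded solution of
\begin{equation}\label{eq:w}
w_t-\Delta w=(1-b)w,\qquad b=w-\eps\ge0,\qquad t>0,\ x\in\R^m .
\end{equation}
Here $\eps$ is continuous, and for some $\sigma>0$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
|\eps|\le Ce^{-\sigma t}\quad(t>0),\qquad|\nabla^j\eps|\le C_je^{-\sigma t}\quad(t\ge\tfrac14,\ j\ge1),\\
0\le w_0(x):=w(0,x)\le Ce^{-(1+\delta)|x|},\qquad w_0\not\equiv0 .
\end{gathered}
\end{equation}
Theorem \ref{t:front} is therefore a consequence of the following statement.

\begin{thm}\label{t:scalar}
Let $w$ be a bounded solution of \eqref{eq:w}--\eqref{eq:hyp}. There is $s\in C^\infty(\Sp)$ such that
\[
|w(t,\rho e)-U(\rho-X(t,e))|\le C/t\qquad\text{for }t\ge2,\ \rho\ge0,\ e\in\Sp .
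\]
There are no $e$ and $\tilde X(t)$ for which $\sup_{\rho\ge0}|w(t,\rho e)-U(\rho-\tilde X(t))|=o(1/t)$.
\end{thm}

In this section we write
\[
x=\rho e,\qquad \xi=\rho-2t,\qquad k=\frac{m+2}2,
\]
and $h_t$ is the heat kernel of $\R^m$. Constants never depend on $t$, $\rho$ or $e$. By parabolic regularity, $w>0$ for $t>0$, and all $x$-derivatives of $w$ and $b$ are bounded for $t\ge1/2$.

We use two classical facts. First, solutions of $W_t-\Delta W=W(1-W)$ with bounded, nonnegative, nontrivial data tend to $1$ uniformly on $\{|x|\le ct\}$ for each $c<2$ \cite{AW}. Second, $U'/U$ is bounded, and there is a constant $d$ such that
\begin{equation}\label{eq:U}
\begin{aligned}
U(z)&=(z+d)e^{-z}+O(e^{-5z/3})&&\text{as }z\to+\infty,\\
1-U(z)&=O(e^{z/3})&&\text{as }z\to-\infty .
\end{aligned}
\end{equation}
Both relations may be differentiated twice. The error in the first one comes from integrating $(e^zU)''=e^zU^2$.

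\subsection{A priori estimates}

The next lemma is proved by known arguments, from \cite{Ro} for the upper bound and from \cite{HNRR,Du} for the lower bounds.

\begin{lemma}\label{l:apriori}
There are $c,C>0$ and $\Lambda\ge k+3$ such that, for $t\ge2$,
\begin{align}
w&\le C\exp(-\xi-\delta\xi/\sqrt t),\label{eq:a}\\
w&\le Ct^{-k}(\log t)(1+\xi+k\log t)e^{-\xi}&&\text{if }\xi\ge-k\log t,\label{eq:b}\\
w&\ge ct^{-k}\xi e^{-\xi}&&\text{if }0\le\xi\le\sqrt t,\label{eq:c}\\
w&\ge cU(\xi+k\log t)&&\text{if }\xi\le\sqrt t,\label{eq:d}\\
|1-w|&\le C/t&&\text{if }\xi\le-\Lambda\log t .\label{eq:e}
\end{align}
\end{lemma}

\begin{proof}
Comparison with planar exponential solutions of $\varphi_t-\Delta\varphi=\varphi$ gives
\begin{equation}\label{eq:lin}
w\le Ce^{(1+\lambda^2)t-\lambda\rho}\qquad\text{for }t\ge0,\ 0\le\lambda\le1+\delta .
\end{equation}
The choice $\lambda=1+\delta/\sqrt t$ proves \eqref{eq:a}.

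Fix $e$ and let $p(t,x)=e^{x\cdot e}w(t,x+2te)$. This function is bounded by \eqref{eq:lin}, and it satisfies $p_t-\Delta p=-b(t,x+2te)p$ with $p(0,x)\le Ce^{-\delta|x|}$. Recall that the Dirichlet heat kernel of a half space is
\[
h_t(x-x')\big(1-e^{-\ell(x)\ell(x')/t}\big)\le Ct^{-k}\ell(x)\ell(x'),
\]
where $\ell$ is the distance to the boundary. Given $t_1\ge2$, consider the half space $\{x\cdot e>-k\log t_1\}$. On its boundary $p\le Ct_1^{-k}$, because $w$ is bounded. Therefore
\[
p(t_1,\xi e)\le Ct_1^{-k}+Ct_1^{-k}(\xi+k\log t_1)\int\ell(x')e^{-\delta|x'|}\dd x',
\]
and the integral is $O(\log t_1)$. This is \eqref{eq:b}.

By \eqref{eq:b} and \eqref{eq:hyp}, $\sup_{|x|\ge2t}b(t,x)$ is integrable in time. Also, $p(1,\cdot)\ge c$ on the unit ball centered at $2e$. Using the half space $\{x\cdot e>0\}$ from time $1$, we get $p(t,\xi e)\ge ct^{-k}\xi$ for $0\le\xi\le\sqrt t$. This is \eqref{eq:c}.

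Let $c_1=\max(1,(m-1)/k)<2$. As in \eqref{eq:shadow}, $w$ is bounded below by a positive multiple of a Fisher-KPP solution. Hence $w\ge c$ for $\rho\le c_1t$ and $t\ge2$. For $\rho\ge c_1t$ we have $(k/t-(m-1)/\rho)U'\le0$. So, for $0<c_2\le1$, the function
\[
c_2\exp\Big(-\int_0^t\|\eps(\tau)\|_\infty\dd\tau\Big)U(\xi+k\log t)
\]
is there a subsolution of $w_t-\Delta w=(1-w+\eps)w$. If $c_2$ is small, it lies below $w$ on the parabolic boundary of $\{t>2,\ c_1t<\rho<2t+\sqrt t\}$; on the outer side this follows from \eqref{eq:c} and \eqref{eq:U}. This proves \eqref{eq:d}.

In particular, $w\ge c$ on $\{t\ge2,\ \xi\le-k\log t\}$. We have $(\partial_t-\Delta+w)(1-w)=-\eps w$. For small $\eta>0$, a large multiple of
\[
\exp\big(\eta(\sqrt{1+\rho^2}-2t+k\log t)\big)+e^{-\eta t}
\]
is a barrier for $\pm(1-w)$ on this set. Thus \eqref{eq:e} holds with $\Lambda=k+1/\eta$.
\end{proof}

\subsection{Angular derivatives}

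Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. These fields commute with $\Delta$, and the Laplacian of the sphere is $\Delta_S=\sum_{i<j}\Omega_{ij}^2$. We write $\Omega^J$ for a product of $|J|$ of them. If $m=1$ there are no such fields and $\Delta_S=0$. First angular derivatives are estimated in \cite{RRR}. We reach all orders by using the absorption term in the linearized equation.

\begin{lemma}\label{l:ang}
For every $J$ and $\gamma\in(0,1)$, there is $C$ such that
\[
|\Omega^Jw|\le C\big(w+w^{1-\gamma}e^{-\gamma\xi}\big)\qquad\text{for }t\ge1 .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e'$, and let
\[
E=e^{2t-x\cdot e'},\qquad H_\gamma=w+w^{1-\gamma}E^\gamma,\qquad \PP=\partial_t-\Delta-(1-b).
\]
We have $\PP w=0$ and $\PP E=bE\ge0$. Since $H_\gamma$ is a concave, increasing, $1$-homogeneous function of $(w,E)$, it follows that $\PP H_\gamma\ge0$. We prove by induction on $j=|J|$ that $|\Omega^Jw|\le CH_\gamma$ for all $\gamma\in(0,1)$, uniformly in $e'$. The lemma follows on taking $e'=e$. The case $j=0$ is trivial.

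We begin at time $1$, with an argument in the spirit of the Harnack inequality of \cite{BHR}. On $(0,1]$, the function $w$ lies between two positive multiples of $h_t*w_0$. For $t\in[1/2,1]$ and $|x'-x|\le1$,
\[
h_t(x'-z)\le Ch_1(x-z)^{1-\gamma}h_2(x-z)^\gamma .
\]
By H\"older's inequality, $w(t,x')\le Cw(1,x)^{1-\gamma}e^{-\gamma(1+\delta)\rho}$. Interior estimates give the same bound for each $x$-derivative of $w$ at $(1,x)$. The factor $e^{-\gamma\delta\rho}$ absorbs the polynomial coefficients of $\Omega^J$, so $|\Omega^Jw|\le CH_\gamma$ at $t=1$.

For $t\ge1$, Leibniz's rule gives
\[
(\PP+w)\Omega^Jw=-\sum_{\emptyset\ne J'\ne J}\Omega^{J'}w\;\Omega^{J\setminus J'}w+\sum_{J'\ne\emptyset}\Omega^{J'}\eps\;\Omega^{J\setminus J'}w,
\]
where $J'$ runs over the subsequences of $J$. We use the induction hypothesis with exponent $\gamma/2$. The first sum is bounded by $CH_{\gamma/2}^2\le CwH_\gamma$, and the second by $C(1+\rho)^je^{-\sigma t}H_{\gamma/2}$. By \eqref{eq:lin} with $\lambda=1+\delta$, we have $E/w\ge ce^{\delta\rho-3t}$. Distinguishing $\rho\le6t/\delta$ from $\rho>6t/\delta$, we obtain $(1+\rho)^j\le Ct^j(1+(E/w)^{\gamma/2})$. Altogether,
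\[
|(\PP+w)\Omega^Jw|\le C(w+t^{-2})H_\gamma\le C(\PP+w)\big[(2-t^{-1})H_\gamma\big].
\]
As $\Omega^Jw$ grows at most polynomially in $x$, the maximum principle completes the induction.
\end{proof}

\subsection{The solution ahead of the front}

For $t\ge2$ and $\xi\ge0$, define $q(t,\xi,e)=\rho^{(m-1)/2}e^\xi w(t,\rho e)$. Then
\begin{equation}\label{eq:q}
q_t-q_{\xi\xi}=\rho^{-2}\mathcal Dq-bq,\qquad \mathcal D=\Delta_S-\tfrac14(m-1)(m-3).
\end{equation}
In this subsection $\gamma>0$ is arbitrarily small, $n$ is arbitrarily large, and constants may depend on both. A geometric mean of \eqref{eq:a} and \eqref{eq:b}, with a small weight on \eqref{eq:a}, proves the following bound for $q$. Lemma \ref{l:ang} extends it to the angular derivatives:
\begin{equation}\label{eq:qbound}
|\Omega^Jq|\le Ct^{-3/2+\gamma}(1+\xi)(1+\xi/\sqrt t)^{-n}\le Ct^{-1+\gamma}(1+\xi/\sqrt t)^{1-n}.
\end{equation}
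Since $bq=\rho^{-(m-1)/2}e^{-\xi}q^2-\eps q$, it follows that
\begin{equation}\label{eq:bq}
|\Omega^J(bq)|\le Ct^{-3+\gamma}e^{-\xi/2}+Ct^{-4}(1+\xi/\sqrt t)^{-5}.
\end{equation}
We denote the Poisson kernel of the half line by
\[
P(t,\xi)=\frac{\xi}{2\sqrt\pi\,t^{3/2}}\,e^{-\xi^2/4t}.
\]

\begin{prop}\label{p:M}
There is a positive function $M\in C^\infty(\Sp)$ such that, for every $J$,
\begin{equation}\label{eq:M}
|\Omega^Jq-(\Omega^JM)P|\le Ct^{-3/2+\gamma}(1+\xi/\sqrt t)^{-n}.
\end{equation}
\end{prop}

\begin{proof}
Apply $\Omega^J$ to \eqref{eq:q} and fix $e$. By \eqref{eq:qbound} and \eqref{eq:bq}, Lemma \ref{l:half} applies to $\Omega^Jq$ with $\beta=-\gamma$. It gives a bounded function $M_J(e)$ with $|\Omega^Jq-M_JP|\le Ct^{-3/2+\gamma}$. Another geometric mean, with \eqref{eq:qbound}, adds the factor $(1+\xi/\sqrt t)^{-n}$. Thus $q(t,\sqrt t,\cdot)/P(t,\sqrt t)$ converges uniformly together with all its angular derivatives. Its limit $M$ is smooth, and $M_J=\Omega^JM$. Finally, \eqref{eq:c} gives $q(t,\sqrt t,e)\ge c/t$, so $M>0$.
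\end{proof}

We now define the shift $s\in C^\infty(\Sp)$ by
\begin{equation}\label{eq:s}
M(e)=2^{(m+1)/2}\sqrt\pi\,e^{s(e)} .
\end{equation}

\subsection{An approximate solution}

Let
\[
\tau=t^{-1/2},\qquad A=2\sqrt\pi\,k,\qquad \nu=2k(1+k-2k\log2).
\]
With this notation, \eqref{eq:X} reads
\begin{equation}\label{eq:mu}
X=2t-k\log t+s-A\tau+\mu\tau^2\log t,\qquad \mu=\frac{3\nu}4+\frac{k(m-1)}4 .
\end{equation}
Using the principal branch of the logarithm, define for $t>0$ and $\xi\in\R$
\[
Q(t,\xi)=\frac1{\pi i}\int_{\operatorname{Re}\lambda=1}e^{\lambda^2t-\lambda\xi}\,\lambda^{2k\lambda}\,(1+\nu\lambda^2\log\lambda)\,\lambda\dd\lambda .
\]
This is a real solution of $Q_t=Q_{\xi\xi}$, and $|Q|\le C_Te^{-\xi}$ for $2\le t\le T$. The contour may be moved to any vertical line in the right half plane. Without the factor $\lambda^{2k\lambda}(1+\nu\lambda^2\log\lambda)$, the integral equals $P$.

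\begin{lemma}\label{l:Q}
For each $a\in\R$, we have $Q(t,\sqrt t-a)=P(t,\sqrt t)+o(1/t)$ as $t\to\infty$. There is a constant $\eta_0$ such that, for $|Y|\le2t^{1/10}$,
\begin{multline}\label{eq:Q}
2\sqrt\pi\,t^{3/2}Q(t,\eta_0-k\log t+Y)\\
=Y+A\tau(1-Y)+\tau^2\Big(\frac{3\nu}4Y\log t+\frac k2Y^2-\frac14Y^3\Big)+O\big(\tau^2(\log t+|Y|)\big).
\end{multline}
\end{lemma}

\begin{proof}
Write $\langle\phi\rangle=\frac1{\pi i}\int_{\operatorname{Re}\lambda=1}e^{\lambda^2}\phi(\lambda)\lambda\dd\lambda$. Move the contour in $Q$ to $\operatorname{Re}\lambda=\tau$ and replace $\lambda$ by $\tau\lambda$. This gives
\[
tQ(t,\eta-k\log t)=\Big\langle e^{\tau\lambda\ell}\big(1+\nu\tau^2\lambda^2(\log\lambda-\tfrac12\log t)\big)\Big\rangle,\qquad \ell=2k\log\lambda-\eta .
\]
If $\tau\eta\to1$, the right side tends to $\langle e^{-\lambda}\rangle=tP(t,\sqrt t)$ by dominated convergence. This proves the first claim.

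For the second, Hankel's formula gives $\langle\lambda^n\rangle=Z(n):=1/\Gamma(-n/2)$ for real $n$. Hence $\langle\lambda^n\log^j\lambda\rangle=Z^{(j)}(n)$. Let $\Psi=\Gamma'/\Gamma$ and let $\gamma_E$ be Euler's constant. Then $Z'(n)=\frac12\Psi(-n/2)Z(n)$ for $n=1,3$, and
\begin{gather*}
Z(0)=Z(2)=0,\quad Z(1)=-\frac1{2\sqrt\pi},\quad Z(3)=\frac3{4\sqrt\pi},\quad Z'(2)=\frac12,\quad Z''(2)=\frac{1-\gamma_E}2,\\
\Psi(-\tfrac12)=2-\gamma_E-2\log2,\qquad\Psi(-\tfrac32)=\Psi(-\tfrac12)+\tfrac23 .
\end{gather*}
Set $\eta_0=k\Psi(-\frac12)$ and $\eta=\eta_0+Y$, and expand $e^{\tau\lambda\ell}$. The constant term is $Z(0)=0$. The coefficients of $\tau$ and $\tau^2$ are
\begin{gather*}
\langle\lambda\ell\rangle=2kZ'(1)-\eta Z(1)=\frac Y{2\sqrt\pi},\\
\tfrac12\langle\lambda^2\ell^2\rangle+\nu\langle\lambda^2(\log\lambda-\tfrac12\log t)\rangle=k^2(1-\gamma_E)-k\eta+\frac\nu2=k(1-Y).
\end{gather*}
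The coefficient of $\tau^3$ is
\begin{align*}
\tfrac16\langle\lambda^3\ell^3\rangle&+\nu\langle\lambda^3\ell(\log\lambda-\tfrac12\log t)\rangle\\
&=Z(3)\Big(-\frac{\eta^3}6+\frac k2\Psi(-\tfrac32)\eta^2+\frac\nu2\eta\log t\Big)+O(\log t+|\eta|)\\
&=\frac1{2\sqrt\pi}\Big(-\frac{Y^3}4+\frac k2Y^2+\frac{3\nu}4Y\log t\Big)+O(\log t+|Y|).
\end{align*}
On the contour, $|\tau\lambda\ell|\le C|\lambda|(1+\log|\lambda|)$, while $e^{\lambda^2}$ has Gaussian decay. So the Taylor remainder is $O(\tau^4(1+|Y|)^4\log t)$, which is $O(\tau^3(1+|Y|))$ in the given range. Multiplying by $2\sqrt{\pi t}$ gives \eqref{eq:Q}.
\end{proof}

From now on $e$ is fixed, and all estimates are uniform in $e$. Put
\[
z=\rho-X(t,e),\qquad\zeta=z+d,\qquad\Phi(z)=\tfrac14(1-U(z))(3\zeta-\zeta^2),
\]
and define
\[
w_*=U(z)\Big(1+\frac{\Phi(z)}t\Big),\qquad q_*=\rho^{(m-1)/2}e^\xi w_*,\qquad a=s-d-\eta_0 .
\]

\begin{lemma}\label{l:match}
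For large $t$ and $0\le\xi\le t^{1/10}$,
\begin{gather}
c\,t^{-3/2}(\xi+\log t)\le\rho^{(m-1)/2}e^\xi U(z)\le Ct^{-3/2}(\xi+\log t),\label{eq:size}\\
|q_*-MQ(t,\xi-a)|\le Ct^{-5/2}(\xi+\log t).\label{eq:match}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y=\xi+k\log t-s+d$. Then $\xi-a=\eta_0-k\log t+Y$ and $\zeta=Y+A\tau-\mu\tau^2\log t$. Since $z\ge\frac32\log t-C$, \eqref{eq:U} gives $U(z)=\zeta e^{-z}(1+O(\tau^2))$. The other factors of $q_*$ are
\begin{align*}
\rho^{(m-1)/2}&=(2t)^{(m-1)/2}\Big(1+\frac{m-1}4\tau^2(Y-k\log t)+O(\tau^2)\Big),\\
e^{\xi-z}&=t^{-k}e^s\big(1-A\tau+\mu\tau^2\log t+O(\tau^2)\big),\\
1+\Phi/t&=1+\tfrac14\tau^2(3Y-Y^2)+O(\tau^2).
\end{align*}
This proves \eqref{eq:size}. Multiplying, and using \eqref{eq:s}, \eqref{eq:mu} and $\tau Y^2\le C$, we get
\[
\frac{2\sqrt\pi\,t^{3/2}}Mq_*=\zeta\Big(1-A\tau+\tau^2\Big(\frac{3\nu}4\log t+\frac k2Y-\frac14Y^2\Big)+O(\tau^2)\Big).
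\]
This agrees with the right side of \eqref{eq:Q} up to $O(\tau^2(\log t+Y))$.
\end{proof}

\subsection{The solution near the front}

For a large fixed $T$, we consider
\[
D=\{t\ge T,\ -\Lambda\log t\le\xi\le t^{1/10}\},\qquad R=\frac{w-w_*}{U(z)} .
\]
In $D$ we have $-C\log t\le z\le2t^{1/10}$. In the variables $(t,z)$, equation \eqref{eq:w} along the ray reads
\begin{equation}\label{eq:ray}
w_t-w_{zz}-(2+\omega)w_z-w+w^2=F,
\end{equation}
where $\omega=X_t-2+(m-1)/\rho$ and $F=\rho^{-2}\Delta_Sw+\eps w$. By \eqref{eq:b} and the boundedness of $w$, we have $w\le C(\log t)U(z)$ in $D$. Also, $e^{-\xi}\le Ct^\Lambda U(z)$ there. Lemma \ref{l:ang}, with $\gamma\Lambda\le1/4$, then gives the second of the estimates
\begin{equation}\label{eq:F}
\omega=-\frac3{2t}+O(t^{-3/2}),\qquad|F|\le Ct^{-3/2}U(z)\qquad\text{in }D .
\end{equation}
The first one follows from \eqref{eq:mu}.

\begin{lemma}\label{l:inner}
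Let $0\le\beta\le1$. If $|R|\le Ct^{-\beta}$ on $\{t\ge T,\ \xi=t^{1/10}\}$, then $|R|\le C't^{-\beta}$ in $D$.
\end{lemma}

\begin{proof}
Let $B=2+2U'/U$ and $\MM=\partial_t-\partial_{zz}-(B+\omega)\partial_z+w$. Dividing \eqref{eq:ray} by $U$, we find
\[
\MM\Big(\frac wU-1\Big)=\omega\,\frac{U'}U\,\frac wU+\frac FU .
\]
Insert $w/U=1+\Phi/t+R$ and use \eqref{eq:F} and $|\Phi|+|\Phi'|\le Ct^{1/5}$. This gives
\[
(\MM+\varpi)R=\frac1t\Big(\Phi''+B\Phi'-U\Phi-\frac32\frac{U'}U\Big)+O(t^{-3/2}),
\]
where $\varpi=U\Phi/t-\omega U'/U=O(1/t)$. The expression in parentheses is bounded for $z\le0$. As $z\to+\infty$, we have $U'/U=-1+1/\zeta+O(e^{-2z/3})$ and $B=2/\zeta+O(e^{-2z/3})$. The polynomial $\Phi_0=(3\zeta-\zeta^2)/4$ satisfies
\[
\Phi_0''+\frac2\zeta\Phi_0'=\frac32\Big(-1+\frac1\zeta\Big).
\]
Therefore, with $z_+=\max(z,0)$,
\begin{equation}\label{eq:R}
|(\MM+\varpi)R|\le Ct^{-1}\big(e^{-z_+/2}+t^{-1/2}\big).
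\end{equation}

We build a barrier. Let $\phi(z)=1/(1+e^{z/2})$ and, for $\vartheta\in(0,1)$,
\[
\chi=3-\frac{z^2}{4t^{1/5}}-\vartheta\phi(z),
\]
so that $1\le\chi\le3$ in $D$. Choose $z_0>0$ such that $B\ge0$ and $\phi''+B\phi'\ge e^{-z/2}/8$ on $[z_0,\infty)$. For $z\ge z_0$,
\[
\MM\chi\ge\tfrac12t^{-1/5}+\tfrac18\vartheta e^{-z/2}-C/t .
\]
For $z\le z_0$ we have $w\ge c$ by \eqref{eq:d}, so $\MM\chi\ge c-C\vartheta-Ct^{-1/5}\log t$. We fix $\vartheta$ small and then $T$ large, independently of $\beta$. Then
\[
(\MM+\varpi)(t^{-\beta}\chi)\ge ct^{-\beta}\big(e^{-z_+/2}+t^{-1/5}\big)\qquad\text{in }D .
\]
On $\xi=-\Lambda\log t$ we have $|R|\le C/t$, by \eqref{eq:e}, \eqref{eq:U} and $\Lambda\ge k+3$. At $t=T$ the function $R$ is bounded. In view of \eqref{eq:R}, a large multiple of $t^{-\beta}\chi$ dominates $\pm R$ in $D$.
\end{proof}

\subsection{Convergence to the wave}

\begin{proof}[Proof of Theorem \ref{t:scalar}]
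For $t\ge2$ and $\xi\ge0$, let
\[
p=q+\frac{\mathcal DM}{4t}P(t,\xi)-MQ(t,\xi-a).
\]
The middle term cancels the leading part of the source in \eqref{eq:q}. Indeed,
\[
p_t-p_{\xi\xi}=\frac{\mathcal Dq-(\mathcal DM)P}{4t^2}+\Big(\frac1{\rho^2}-\frac1{4t^2}\Big)\mathcal Dq-bq .
\]
We have $|\rho^{-2}-(2t)^{-2}|\le C\xi t^{-3}$. So \eqref{eq:qbound}, \eqref{eq:bq} and \eqref{eq:M} give, for every $\gamma>0$,
\[
|p_t-p_{\xi\xi}|\le Ct^{-7/2+\gamma}(1+\xi/\sqrt t)^{-5}+Ct^{-3+\gamma}e^{-\xi/2}.
\]
Thus the source satisfies the hypothesis of Lemma \ref{l:half} for all $\beta\le9/10$. Moreover, $p(t,\sqrt t)=o(1/t)$ by \eqref{eq:M} and Lemma \ref{l:Q}. Whenever Lemma \ref{l:half} applies to $p$, the constant $M_0$ that it provides is therefore zero.

Suppose that
\begin{equation}\label{eq:boot}
|q(t,0)-q_*(t,0)|\le Ct^{-3/2-\beta}\qquad\text{for }t\ge T,
\end{equation}
for some $\beta\in[-\frac1{20},\frac9{10}]$ with $\beta\neq\frac12$. By \eqref{eq:match}, $|p(t,0)|\le Ct^{-3/2-\beta}$. Lemma \ref{l:half} and \eqref{eq:match} then give
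\[
|q-q_*|\le C\big(t^{-3/2-\beta}+t^{-5/2+1/10}\big)\qquad\text{on }\xi=t^{1/10}.
\]
By \eqref{eq:size}, $|R|\le Ct^{-\beta-1/10}$ on this curve. Lemma \ref{l:inner} extends the bound to $D$. Evaluating at $\xi=0$ and using \eqref{eq:size} again, we obtain \eqref{eq:boot} with any exponent smaller than $\beta+\frac1{10}$ in place of $\beta$.

Now \eqref{eq:boot} holds for $\beta=-\frac1{20}$, by \eqref{eq:qbound} and \eqref{eq:size}. After finitely many steps, avoiding the value $\frac12$, we reach $\beta=\frac9{10}$. The argument above then gives $|R|\le C/t$ in $D$. Since $U\Phi$ is bounded, $|w-U(z)|\le C/t$ in $D$. For $\xi\le-\Lambda\log t$, both $w$ and $U(z)$ equal $1+O(1/t)$. For $\xi\ge t^{1/10}$, both are $O(1/t)$, by \eqref{eq:a} and \eqref{eq:U}. This proves the first assertion.

For the second, suppose that $w(t,\rho e)=U(\rho-\tilde X(t))+o(1/t)$ uniformly in $\rho$. By the first assertion, $\tilde X-X=O(1/t)$. So the bounded function $\Theta(t,z)=t(w-U(z))$ satisfies
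\[
\Theta=t(X-\tilde X)U'(z)+o(1).
\]
By \eqref{eq:ray} and \eqref{eq:F}, locally uniformly in $z$,
\[
\Theta_t-\Theta_{zz}-(2+\omega)\Theta_z-(1-2U)\Theta=t\omega U'+tF+\frac{\Theta-\Theta^2}t\longrightarrow-\frac32U' .
\]
By parabolic estimates, a sequence of translates $\Theta(t+t_n,z)$, with $t_n\to\infty$, converges locally uniformly. The limit has the form $j(t)U'(z)$ with $j$ bounded on $\R$. Since $U'''+2U''+(1-2U)U'=0$, the limit equation reduces to $j'=-3/2$. This contradicts the boundedness of $j$.
\end{proof}

\appendix

\section{The heat equation on a half line}

\begin{lemma}\label{l:half}
Let $\beta\in(-\frac12,1)$ with $\beta\ne\frac12$. Let $p$ solve $p_t-p_{\xi\xi}=f$ for $t>2$ and $\xi>0$, and be bounded on bounded time intervals. Assume that $|p(2,\xi)|\le C_0(1+\xi)^{-5}$, that $|p(t,0)|\le C_0t^{-3/2-\beta}$, and that
\[
|f(t,\xi)|\le\bar f(t,\xi):=C_0t^{-3/2-\beta}(1+\xi)^{-5}+C_0t^{-5/2-\beta}(1+\xi/\sqrt t)^{-5}.
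\]
Then there are $M_0$ and $C=C(\beta,C_0)$, with $|M_0|\le C$, such that for $t\ge2$ and $\xi\ge0$,
\[
|p(t,\xi)-M_0P(t,\xi)|\le C\big(t^{-3/2-\beta}+\min(\xi,\sqrt t)\,t^{-5/2}\big).
\]
\end{lemma}

\begin{proof}
Let $h_t$ be the heat kernel of $\R$, and let $G(t,\xi,\eta)=h_t(\xi-\eta)-h_t(\xi+\eta)$. Then
\begin{multline*}
p(t,\xi)=\int_0^\infty G(t-2,\xi,\eta)p(2,\eta)\dd\eta\\
+\int_2^t\Big(P(t-s,\xi)p(s,0)+\int_0^\infty G(t-s,\xi,\eta)f(s,\eta)\dd\eta\Big)\dd s .
\end{multline*}
We have $\int\eta\bar f(s,\eta)\dd\eta\le Cs^{-3/2-\beta}$ and $\int\eta^3\bar f(s,\eta)\dd\eta\le Cs^{-1/2-\beta}$. Define
\[
M_0=\int_0^\infty\eta\,p(2,\eta)\dd\eta+\int_2^\infty\Big(p(s,0)+\int_0^\infty\eta f(s,\eta)\dd\eta\Big)\dd s .
\]
The claim is clear for $t\le4$. Let $t\ge4$ and $\bar\xi=\min(\xi,\sqrt t)$.

The kernel $G$ is odd in $\eta$, and $\partial_\eta G(t,\xi,0)=P(t,\xi)$. Both $\partial_\eta^3G$ and $\partial_tP$ are $O(\bar\xi t^{-5/2})$. Hence, for $s\le t/2$,
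\begin{align*}
|P(t-s,\xi)-P(t,\xi)|&\le Cs\,\bar\xi t^{-5/2},\\
|G(t-s,\xi,\eta)-\eta P(t,\xi)|&\le C\eta(s+\eta^2)\,\bar\xi t^{-5/2}.
\end{align*}
So the initial datum and the times $s\le t/2$ contribute to $p-M_0P$ at most
\[
C\bar\xi t^{-5/2}\Big(1+\int_2^{t/2}s^{-1/2-\beta}\dd s\Big)\le C\big(\bar\xi t^{-5/2}+t^{-3/2-\beta}\big).
\]
The times $s>t/2$ contribute $O(t^{-1/2-\beta})$ to $M_0$, and $P\le C/t$. They contribute $O(t^{-3/2-\beta})$ to $p$, because $\bar f(s,\eta)\le C\bar f(t,\eta)$ for $t/2\le s\le t$, and
\[
\int_0^\infty P(s,\xi)\dd s=1,\qquad\int_0^\infty G(s,\xi,\eta)\dd s=\min(\xi,\eta)\le\eta .\qedhere
\]
\end{proof}

\end{document}
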